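\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\def\A{\mathcal A}
\def\C{\mathcal C}
\def\P{\mathcal P}
\def\LL{\mathcal L}
\def\uu{\mathbf u}
\def\vv{\mathbf v}
\def\id{\mathrm{Id}}
\def\one{\mathbf 1}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{identity}{Brlek-Reutenauer Identity}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Brlek-Reutenauer identity for arbitrary infinite words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balkov\'a, Pelantov\'a and Starosta proved the conjecture of Brlek and Reutenauer that $2D(\uu)=\sum_{n\ge0}T_\uu(n)$ whenever the language of an infinite word $\uu$ is closed under reversal. Here $D$ is the palindromic defect and $T_\uu(n)=\C_\uu(n+1)-\C_\uu(n)+2-\P_\uu(n+1)-\P_\uu(n)$ is formed from the factor and palindromic complexities. We prove a formula for the defect which holds for every infinite word and every finite group of symmetries containing an antimorphism, and we determine what each of its terms counts. We deduce that $\sum_{n\ge0}T_\uu(n)=2D(\uu)-\kappa(\uu)$ whenever the right-hand side is defined, where $\kappa(\uu)$ is the number of distinct suffixes of $\uu$ whose language is not closed under reversal. Finally, we construct a recurrent binary word with infinite defect and with $T_\uu(n)=0$ for all $n$. Thus the original identity does not extend to recurrent words.
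\end{abstract}

\maketitle

\section{Introduction}

The palindromic defect $D(\uu)$ measures how many palindromes are missing in an infinite word $\uu$. Brlek and Reutenauer~\cite{BrRe} proposed to compute it from the factor complexity $\C_\uu$ and the palindromic complexity $\P_\uu$ by means of the numbers
$$T_\uu(n)=\C_\uu(n+1)-\C_\uu(n)+2-\P_\uu(n+1)-\P_\uu(n).$$

\begin{identity}
Every infinite word $\uu$ whose language is closed under reversal satisfies
\begin{equation}\label{BR}
2D(\uu)=\sum_{n=0}^{+\infty}T_\uu(n).
\end{equation}
\end{identity}

For such words, the terms of the series are non-negative~\cite{BaMaPe}, and they all vanish exactly when $D(\uu)=0$~\cite{BuLuGlZa}. The identity was established for periodic words in~\cite{BrRe}, together with a version for finite words. Balkov\'a, Pelantov\'a and Starosta proved it for uniformly recurrent words in~\cite{BaPeSta11} and as stated above in~\cite{BaPeSta13}. Recently, Kim and Kwon~\cite{KiKw} found a sharp condition on $\C_\uu(n)$ which forces a single term $T_\uu(n)$ to vanish.

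Pelantov\'a and Starosta~\cite{PeSta13,PeSta14} replaced the reversal by a finite group $G$ of morphisms and antimorphisms and introduced the $G$-defect $D^G$. Under an additional assumption on $G$, they characterized by complexities the words for which $D^G$ is zero and those for which it is finite, see \cite[Section~3]{PeSta16}. All these results on infinite words require the language to be closed under the symmetries in question.

In this paper, we determine the exact value of the $G$-defect with no assumption on the word. Let $\C^G_\uu(n)$ and $\P^G_\uu(n)$ count the factors and the $G$-palindromic factors of length $n$ up to the action of $G$, and put
$$B^G_\uu(n)=\C^G_\uu(n+1)-\C^G_\uu(n)+1-\P^G_\uu(n+1).$$
A position at which the $G$-defect of the prefix increases is called a $G$-lacuna. Its order is the length of the longest suffix of this prefix which, up to the action of $G$, has occurred before. Precise definitions are given in Section~\ref{prelim}.

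\begin{thm}\label{general}
Let $\uu$ be any infinite word and let $G$ be any finite group of morphisms and antimorphisms containing an antimorphism. For every $n\ge1$, the number of $G$-lacunas of order $n$ in $\uu$ equals $B^G_\uu(n)$, and
$$D^G(\uu)=\sum_{n=1}^{+\infty}B^G_\uu(n).$$
\end{thm}

If $G$ is generated by the reversal, then $\C^G_\uu$ is the reflection complexity $r_\uu$ of Allouche, Campbell, Li, Shallit and Stipulanti~\cite{AlCaLiShSt}. Hence every infinite word satisfies
\begin{equation}\label{reflection}
D(\uu)=\sum_{n=1}^{+\infty}\bigl(r_\uu(n+1)-r_\uu(n)+1-\P_\uu(n+1)\bigr).
\end{equation}
For a language closed under reversal, the $n$-th term is $T_\uu(n)/2$. We thus obtain a term-by-term refinement of~\eqref{BR}, which remains informative when the defect is infinite. For a language closed under a larger group, we obtain the $G$-analogue of~\eqref{BR}, see Corollary~\ref{Gidentity}. The proof does not use any known case of the identity.

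Next we evaluate the original series. Its terms may now be negative, and its sum is understood as the limit of partial sums in $\mathbb Z\cup\{\pm\infty\}$. Let $\kappa(\uu)$ be the number of distinct infinite words which are suffixes of $\uu$, including $\uu$ itself, and whose language is not closed under reversal.

\begin{thm}\label{correction}
If $\uu$ is an infinite word such that at least one of $D(\uu)$ and $\kappa(\uu)$ is finite, then
$$\sum_{n=0}^{+\infty}T_\uu(n)=2D(\uu)-\kappa(\uu).$$
In particular, a word with finite defect satisfies~\eqref{BR} if and only if its language is closed under reversal.
\end{thm}

The main result of~\cite{BaPeSta13} is the case $\kappa(\uu)=0$. It easily implies that~\eqref{BR} holds for all uniformly recurrent words and for all recurrent words with finite defect, see Remark~\ref{evidence}. One may therefore hope that~\eqref{BR} holds for all recurrent words. This is false, already over two letters.

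\begin{thm}\label{counter}
There exists a recurrent word $\uu$ over $\{0,1\}$ such that $T_\uu(n)=0$ for all $n\ge0$ and $D(\uu)=+\infty$.
\end{thm}

Consequently, closure under reversal cannot be weakened to recurrence in~\eqref{BR}, in the criterion for finite defect \cite[Theorem~2]{BaPeSta13}, or in the criterion for zero defect \cite[Theorem~1.1]{BuLuGlZa}.

\section{Preliminaries}\label{prelim}

Let $\A$ be a finite alphabet with at least two letters, not all of which need occur in the words considered. The length of $w\in\A^*$ is denoted by $|w|$ and its \emph{reversal} by $\overline w$ or $R(w)$. If $w=\overline w$, then $w$ is a \emph{palindrome}. For a finite or infinite word $v$, we write $\LL(v)$ for its \emph{language}, i.e., the set of its finite factors, and $\LL_n(v)$ for the set of factors of length $n$. We put $\C_v(n)=\#\LL_n(v)$ and denote by $\P_v(n)$ the number of palindromes in $\LL_n(v)$. The symbol $\one(\cdot)$ equals $1$ if the condition in parentheses holds and $0$ otherwise.

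An infinite word $\uu$ is \emph{recurrent} if each of its factors occurs infinitely often, and \emph{uniformly recurrent} if each occurs with bounded gaps. Following~\cite{AlCaLiShSt}, we call $w\in\LL(\uu)$ \emph{unreflected} if $\overline w\notin\LL(\uu)$. The number of unreflected factors of length $n$ is denoted by $U_\uu(n)$. The language is \emph{closed under reversal} if there is no unreflected factor. A factor containing an unreflected factor is itself unreflected.

A factor $x$ of an infinite word $\uu$ over $\{0,1\}$ is \emph{right special} if both $x0$ and $x1$ are factors. Since every factor extends to the right, there are exactly $\C_\uu(n+1)-\C_\uu(n)$ right special factors of length $n$; see~\cite{Ca} for this way of computing complexity.

A map $g:\A^*\to\A^*$ is a \emph{morphism} if $g(vw)=g(v)g(w)$ for all $v,w$, and an \emph{antimorphism} if $g(vw)=g(w)g(v)$ for all $v,w$. Throughout, $G$ is a finite group of such maps, with neutral element $\id$, which contains an antimorphism. Its elements permute the letters. Two words are \emph{equivalent} if they lie in the same class $[w]=\{g(w)\colon g\in G\}$. A \emph{$G$-palindrome} is a word fixed by some antimorphism of $G$. If $\Theta$ fixes $w$, then $g\Theta g^{-1}$ fixes $g(w)$, so being a $G$-palindrome depends only on the class. For a finite or infinite word $v$, we put
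\begin{align*}
\C^G_v(n)&=\#\{[w]\colon w\in\LL_n(v)\},\\
\P^G_v(n)&=\#\{[w]\colon w\in\LL_n(v),\ w\text{ is a $G$-palindrome}\},
\end{align*}
and we define $B^G_v(n)$ by the formula from the introduction. The function $\C^G_\uu$ is the generalized reflection complexity of Bla\v zek, Dvo\v r\'akov\'a and Pelantov\'a~\cite{BlDvPe}.

\begin{defi}[\cite{PeSta14}]
The \emph{$G$-defect} of a finite word $w$ is
$$D^G(w)=|w|+1-\sum_{n\ge0}\P^G_w(n)-\gamma_G(w),$$
where $\gamma_G(w)=\C^G_w(1)-\P^G_w(1)$ counts the classes of letters of $w$ which are not $G$-palindromes. For an infinite word, $D^G(\uu)=\sup\{D^G(w)\colon w\in\LL(\uu)\}$.
\end{defi}

As $\P^G_w(0)=1$, the definition can be rewritten as
\begin{equation}\label{defect}
D^G(w)=|w|-\C^G_w(1)-\sum_{n\ge2}\P^G_w(n).
\end{equation}
For $G=\{\id,R\}$ we have $\P^G_w=\P_w$ and $\gamma_G(w)=0$, and $D^G$ is the usual \emph{defect} $D$ of~\cite{BrHaNiRe}.

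\begin{defi}
Let $v$ be a finite or infinite word and let $p_i$ be its prefix of length $i$. For $i\ge1$, a suffix of $p_i$ is \emph{old} if it is equivalent to a factor of $p_{i-1}$, and \emph{new} otherwise. Let $\ell(i)$ be the length of the longest old suffix of $p_i$. The position $i$ is a \emph{$G$-lacuna} if $\ell(i)\ge1$ and no new suffix of $p_i$ is a $G$-palindrome. The number $\ell(i)$ is then its \emph{order}.
\end{defi}

The empty suffix is old, $p_i$ is new, and a suffix of an old suffix is old. Hence $0\le\ell(i)<i$, and the new suffixes of $p_i$ are exactly those of lengths $\ell(i)+1,\dots,i$. For $G=\{\id,R\}$, the position $i$ is a $G$-lacuna if and only if the longest palindromic suffix of $p_i$ occurs in $p_{i-1}$.

\section{Proof of Theorem~\ref{general}}

We read the word letter by letter, as Droubay, Justin and Pirillo~\cite{DrJuPi} did to count palindromes. The fact that the defect counts the lacunas is due to them in the classical case and to~\cite{PeSta14} for groups. Our aim is to show that, for a fixed $n$, the number $B^G_{p_i}(n)$ can be followed in the same way. This rests on the following observation.

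\begin{lemma}\label{shortest}
If a new suffix $s$ of $p_i$ is a $G$-palindrome, then $|s|=\ell(i)+1$.
\end{lemma}

\begin{proof}
Write $s=at$ with $a\in\A$, and let $\Theta\in G$ be an antimorphism fixing $s$. Then $s=\Theta(t)\Theta(a)$, so $\Theta(t)$ is a suffix of $p_{i-1}$. Thus $t$ is old while $s$ is new, which means that $\ell(i)=|t|$.
\end{proof}

\begin{lemma}\label{increments}
For any word and any of its positions $i\ge1$, we have
\begin{enumerate}
\item $D^G(p_i)-D^G(p_{i-1})=\one(i\text{ is a $G$-lacuna})$;
\item $B^G_{p_i}(n)-B^G_{p_{i-1}}(n)=\one(i\text{ is a $G$-lacuna of order }n)$ for $1\le n<i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=1$ if $p_i$ has a new $G$-palindromic suffix and $\delta=0$ otherwise. The classes represented in $p_i$ but not in $p_{i-1}$ are exactly the classes of the new suffixes. Together with Lemma~\ref{shortest}, this gives for all $m\ge1$
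\begin{align*}
\C^G_{p_i}(m)-\C^G_{p_{i-1}}(m)&=\one(\ell(i)<m\le i),\\
\P^G_{p_i}(m)-\P^G_{p_{i-1}}(m)&=\delta\cdot\one(m=\ell(i)+1).
\end{align*}
By~\eqref{defect}, the difference in the first statement equals
$$1-\one(\ell(i)=0)-\delta\cdot\one(\ell(i)\ge1)=(1-\delta)\cdot\one(\ell(i)\ge1).$$
Since $n+1\le i$, the difference in the second statement equals
$$\one(\ell(i)<n+1)-\one(\ell(i)<n)-\delta\cdot\one(\ell(i)=n)=(1-\delta)\cdot\one(\ell(i)=n).$$
Both statements now follow from the definition of a $G$-lacuna.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Fix $n\ge1$. The prefix $p_n$ has one factor of length $n$ and none of length $n+1$, so $B^G_{p_n}(n)=0$. Since $\ell(i)<i$, no position $i\le n$ is a $G$-lacuna of order $n$. By the second part of Lemma~\ref{increments}, for each $j\ge n$ the number $B^G_{p_j}(n)$ counts the $G$-lacunas $i\le j$ of order $n$. For all sufficiently large $j$, the prefix $p_j$ contains all factors of $\uu$ of lengths $n$ and $n+1$, and then $B^G_{p_j}(n)=B^G_\uu(n)$. This proves the first assertion.

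By the first part of Lemma~\ref{increments}, $D^G(p_j)$ is the number of $G$-lacunas $i\le j$. Sorting the $G$-lacunas by order, we get
$$\sup_j D^G(p_j)=\sum_{n=1}^{+\infty}B^G_\uu(n).$$
It remains to compare prefixes with arbitrary factors. The same lemma gives $D^G(wa)\ge D^G(w)$ for any word $w$ and letter $a$. By~\eqref{defect}, equivalent words have the same $G$-defect. Applying an antimorphism of $G$, we obtain $D^G(aw)\ge D^G(w)$ as well. Hence no factor of $p_j$ has a larger $G$-defect than $p_j$, and $\sup_jD^G(p_j)=D^G(\uu)$.
\end{proof}

\begin{rem}
The inequality $\C^G_\uu(n+1)+1\ge\C^G_\uu(n)$ was proved in~\cite{AlCaLiShSt} for the reversal. In~\cite{BlDvPe} it is deduced for any $G$ from the connectedness of the graph whose vertices and edges are the classes of factors of lengths $n$ and $n+1$. The $G$-palindromic edges of this graph are loops, and $B^G_\uu(n)$ is the number of independent cycles left after deleting them. Theorem~\ref{general} thus says that each independent cycle contributes exactly one to the defect. The absence of such cycles corresponds to the tree conditions of \cite{BuLuGlZa,BaPeSta13,PeSta13}.
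\end{rem}

For languages closed under $G$, the classes can be eliminated from the formula. Let $G_+$ and $G_-$ be the sets of morphisms and antimorphisms of $G$, and let $F_g(n)$ be the number of factors of $\uu$ of length $n$ fixed by $g$. Thus $F_{\id}=\C_\uu$, and for $\Theta\in G_-$ the function $F_\Theta$ is the $\Theta$-palindromic complexity.

\begin{coro}\label{Gidentity}
Let $\uu$ be an infinite word such that $g(\LL(\uu))\subset\LL(\uu)$ for all $g\in G$. For $n\ge1$, put
$$T^G_\uu(n)=\#G+\sum_{\mu\in G_+}\bigl(F_\mu(n+1)-F_\mu(n)\bigr)-\sum_{\Theta\in G_-}\bigl(F_\Theta(n+1)+F_\Theta(n)\bigr).$$
Then $T^G_\uu(n)=\#G\cdot B^G_\uu(n)$, and therefore
$$\#G\cdot D^G(\uu)=\sum_{n=1}^{+\infty}T^G_\uu(n).$$
If, moreover, no morphism of $G$ other than $\id$ fixes a letter, then
\begin{equation}\label{free}
T^G_\uu(n)=\C_\uu(n+1)-\C_\uu(n)+\#G-\sum_{\Theta\in G_-,\ \Theta^2=\id}\bigl(F_\Theta(n+1)+F_\Theta(n)\bigr).
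\end{equation}
\end{coro}

\begin{proof}
The group $G$ acts on $\LL_n(\uu)$, so Burnside's lemma gives
$$\#G\cdot\C^G_\uu(n)=\sum_{g\in G}F_g(n).$$
Let us count the pairs $(\Theta,w)\in G_-\times\LL_n(\uu)$ with $\Theta(w)=w$. If $w$ is a $G$-palindrome, then exactly half of the $\#G/\#[w]$ elements of its stabilizer are antimorphisms. Each class of $G$-palindromes therefore yields $\#G/2$ pairs, and
$$\#G\cdot\P^G_\uu(n)=2\sum_{\Theta\in G_-}F_\Theta(n).$$
Substitution into the definition of $B^G_\uu(n)$ gives $T^G_\uu(n)=\#G\cdot B^G_\uu(n)$, and Theorem~\ref{general} applies. Under the additional assumption, no morphism $\mu\ne\id$ of $G$ fixes a non-empty word. If $\Theta\in G_-$ fixes a non-empty word, then so does the morphism $\Theta^2$, whence $\Theta^2=\id$. This proves~\eqref{free}.
\end{proof}

The expression~\eqref{free} is the one shown to be non-negative in~\cite{PeSta13} and used in \cite{PeSta14,PeSta16} to recognize zero and finite $G$-defect.

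\section{Proof of Theorem~\ref{correction}}

From now on, $G=\{\id,R\}$, and we omit $G$ from the notation for $B^G_\uu$ and for lacunas. We first express the difference between the two series by unreflected factors, and then relate these factors to $\kappa(\uu)$.

\begin{lemma}\label{partial}
For any infinite word $\uu$ and any $N\ge1$,
$$\sum_{n=0}^{N-1}T_\uu(n)=2\sum_{n=1}^{N-1}B_\uu(n)-U_\uu(N).$$
\end{lemma}

\begin{proof}
The class of a factor $w$ contains one factor of $\uu$ if $w$ is a palindrome or is unreflected, and two factors otherwise. Hence, as noted in~\cite{AlCaLiShSt},
$$2r_\uu(n)=\C_\uu(n)+\P_\uu(n)+U_\uu(n).$$
It follows that $2B_\uu(n)=T_\uu(n)+U_\uu(n+1)-U_\uu(n)$. We sum this over $1\le n<N$ and use $T_\uu(0)=U_\uu(1)=0$.
\end{proof}

\begin{lemma}\label{kappa}
For any infinite word $\uu$, we have $\lim_{N\to\infty}U_\uu(N)=\kappa(\uu)$. Moreover, $\kappa(\uu)=0$ if and only if $\LL(\uu)$ is closed under reversal.
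\end{lemma}

\begin{proof}
Let $S$ be the set of suffixes counted by $\kappa(\uu)$. We claim that a suffix $\vv$ of $\uu$ belongs to $S$ if and only if it contains an unreflected factor of $\uu$. If it contains one, then $\vv\in S$ because $\LL(\vv)\subset\LL(\uu)$. Suppose it contains none, and let $w\in\LL(\vv)$. There are arbitrarily long words $x$ with $wx\in\LL(\vv)$, and for each of them $\overline x\,\overline w\in\LL(\uu)$. Thus $\overline w$ occurs arbitrarily far in $\uu$, hence in $\vv$. So $\vv\notin S$ and the claim holds. It implies the second assertion of the lemma.

By the claim, every unreflected factor of length $N$ is the prefix of length $N$ of an element of $S$. Therefore $U_\uu(N)\le\kappa(\uu)$. Conversely, take any $m$ distinct elements of $S$. For all sufficiently large $N$, their prefixes of length $N$ are distinct and, by the claim, unreflected. Hence $U_\uu(N)\ge m$ for all such $N$.
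\end{proof}

\begin{proof}[Proof of Theorem~\ref{correction}]
Let $N$ tend to infinity in Lemma~\ref{partial}. By Theorem~\ref{general} and Lemma~\ref{kappa}, the two terms on the right-hand side tend to $2D(\uu)$ and $\kappa(\uu)$. At least one of these limits is finite, which gives the formula. If $D(\uu)$ is finite, then~\eqref{BR} is therefore equivalent to $\kappa(\uu)=0$, i.e., to closure under reversal.
\end{proof}

\begin{example}
The words $\uu=32(0121)^\omega$ and $\vv=(012321)^\omega$ have the same factor complexity $1,4,6,6,6,\dots$ and the same palindromic complexity $1,4,0,2,0,2,\dots$, so $T_\uu=T_\vv=0$. We have $\kappa(\vv)=0$ and $\kappa(\uu)=2$, the two suffixes being those which contain $20$. Hence $D(\vv)=0$ and $D(\uu)=1$. In particular, no formula involving only the factor and palindromic complexities can give the defect of all infinite words.
\end{example}

\section{Proof of Theorem~\ref{counter}}

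We start with a standard observation; for zero defect, cf.\ \cite[Proposition~2.11]{GlJuWiZa}.

\begin{lemma}\label{infinite}
A recurrent word with an unreflected factor has infinite defect.
\end{lemma}

\begin{proof}
Let $w$ be unreflected. No palindromic factor contains $w$, so every palindromic suffix of a prefix ending in $w$ is a suffix of $w$. Hence each occurrence of $w$ except possibly the first one ends at a lacuna, and there are infinitely many lacunas.
\end{proof}

\begin{rem}\label{evidence}
By Lemma~\ref{infinite}, a recurrent word with finite defect has its language closed under reversal, and thus satisfies~\eqref{BR}. If a uniformly recurrent word has an unreflected factor, then all its long factors are unreflected. Then $\P_\uu(n)=0$ and $T_\uu(n)\ge2$ for large $n$, and both sides of~\eqref{BR} are infinite. So~\eqref{BR} holds for all uniformly recurrent words, too.
\end{rem}

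Our word runs through long pieces of $1^\omega$, $(01)^\omega$, $(001)^\omega$ and $0^\omega$, always in this cyclic order. For $n\ge4$, these periodic words contribute $-2$ to $T_\uu(n)$. Each new length of a piece contributes $+1$ on an interval of values of $n$. We choose the lengths so that these intervals cover every large $n$ exactly twice.

Put $z=(10)^50$ and define
$$y_k=1^{a_k}(01)^{b_k}(001)^{c_k}0^{d_k},\qquad w_0=z,\qquad w_{k+1}=w_ky_kw_k,\qquad m_k=|w_k|,$$
where $a_0=9$, $b_0=1$ and, for $k\ge0$,
\begin{equation}\label{rec}
\begin{aligned}
d_k&=a_k+2b_k-3, &\qquad 3c_k&=a_k+d_k+m_k-4,\\
a_{k+1}&=2b_k+3c_k+1, & 2b_{k+1}&=3c_k+d_k.
\end{aligned}
\end{equation}
The first two quadruples $(a_k,b_k,c_k,d_k)$ are $(9,1,8,8)$ and $(27,16,48,56)$.

\begin{lemma}\label{integers}
The sequences $(a_k)$, $(b_k)$, $(c_k)$, $(d_k)$ are strictly increasing sequences of positive integers.
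\end{lemma}

\begin{proof}
We show by induction that $a_k\equiv3$, $2b_k\equiv2$ and $m_k\equiv5$ modulo $6$. This holds for $k=0$ since $m_0=11$. If it holds for $k$, then~\eqref{rec} gives successively $d_k\equiv2$, $3c_k\equiv0$, $a_{k+1}\equiv3$ and $2b_{k+1}\equiv2$. In particular, $c_k$ and $b_{k+1}$ are integers. Moreover, $m_{k+1}=2m_k+a_k+2b_k+3c_k+d_k\equiv5$.

The inequalities $a_k\ge9$, $b_k\ge1$ and $m_k\ge11$ give $d_k>2b_k$ and $3c_k>a_k$. Hence $a_{k+1}>a_k$, $b_{k+1}>b_k$ and $m_{k+1}>m_k$, and these inequalities persist. By the first line of~\eqref{rec}, the sequences $(d_k)$ and $(c_k)$ increase as well.
\end{proof}

Let $\uu$ be the infinite word having all $w_k$ as prefixes. It is recurrent because $w_k$ occurs twice in $w_{k+1}$. It factorizes as
$$\uu=z\,y_0\,z\,y_1\,z\,y_0\,z\,y_2\,z\,y_0\,z\,y_1\,z\,y_0\,z\,y_3\cdots,$$
and we call the terms of this factorization \emph{blocks}. In $zy_k$, the maximal runs of zeros have successive lengths
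$$1,1,1,1,2,\ \underbrace{1,\dots,1}_{b_k},\ \underbrace{2,\dots,2}_{c_k},\ d_k.$$
Each of them is preceded by a single $1$, except for the sixth one, which is preceded by $1^{a_k}$. This gives the following facts.
\begin{enumerate}
\item[(F1)] The maximal runs of at least two ones are the prefixes $1^{a_k}$ of the blocks $y_k$. Each is preceded by $00$ and followed by $01$.
\item[(F2)] The maximal runs of at least three zeros are the suffixes $0^{d_k}$ of the blocks $y_k$. Each is preceded by $001$ and followed by $101$.
\item[(F3)] In any occurrence of $00101$, the suffix $101$ is the beginning of a block $z$. Such an occurrence is preceded by $0$.
\item[(F4)] In any occurrence of $10100100$, the prefix $101$ is the end of the part $1^{a_k}(01)^{b_k}$ of a block $y_k$.
\end{enumerate}
In particular,
\begin{equation}\label{forbidden}
1100,\quad 1011,\quad 000100,\quad 100101\quad\text{are not factors of }\uu.
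\end{equation}
Furthermore, for each $k$ we have $\uu=w_ky_kw_k\,y_{j_1}\,w_ky_kw_k\,y_{j_2}\cdots$ with all $j_i>k$. This gives one more fact.
\begin{enumerate}
\item[(F5)] The first block $y_k$ follows the prefix $w_k$ of $\uu$, and every other block $y_k$ is preceded by $0\,0^{d_k}w_k$. Every block $y_j$ with $j>k$ is preceded by $1\,0^{d_k}w_k$.
\end{enumerate}

Below, $(s,t]$ is the set of integers $n$ with $s<n\le t$, and ${}^\omega v$ is the left-infinite word $\cdots vvv$.

\begin{lemma}\label{special}
The right special factors of $\uu$ are the words $0^n$ with $n\ge0$ and the suffixes of the following words with the indicated lengths, where $k\ge0$. No factor is listed twice.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
\text{word}&\text{lengths of suffixes}\\ \hline
{}^\omega1&(0,\infty)\\
{}^\omega(10)&(1,\infty)\\
{}^\omega(100)&(2,\infty)\\
0z1&(1,13]\\
0010&(3,4]\\
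0^{d_k}w_k1^{a_k}&(a_k,\ a_k+d_k+m_k]\\
1^{a_k}(01)^{b_k}0&(2b_k+2,\ a_k+2b_k+1]\\
1(01)^{b_k}(001)^{c_k}00&(3c_k+4,\ 2b_k+3c_k+3]\\
01(001)^{c_k}0^{d_k}&(d_k,\ 3c_k+d_k+2]
\end{array}
$$
\end{lemma}

\begin{proof}
Since the four sequences are unbounded, the words $0^n$ and the words from the first three rows are right special. They are clearly distinct. Any other factor $x$ falls into exactly one of the six cases below, and each case yields one of the remaining rows. We use Lemma~\ref{integers} throughout.

\smallskip
\emph{Case 1: $x$ ends in $01$.} By (F1), in an occurrence of $x1$ the last letter of $x$ is the first letter of a block $y_k$. So if $x$ is right special, then it is a suffix of $0z1$ or it ends in $00z1$. The latter is impossible, since by (F3) the factor $00z1$ is always followed by $1$. Conversely, $0z11$ is a factor, and $0z10=(01)^50010$ occurs in $y_1$. We obtain the suffixes of $0z1$ of length at least $2$.

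\smallskip
\emph{Case 2: $x$ ends in $00(10)^h$ with $h\ge1$.} If $h\ge2$, then (F3) determines the letter following $x$. Let $h=1$. Both $00100$ and $00101$ are factors, but by~\eqref{forbidden} neither $00010$ nor $10010$ is right special. We obtain only $x=0010$.

\smallskip
\emph{Case 3: $x$ ends in $01^h$ with $h\ge2$.} If $x0$ is a factor, then $h=a_k$ for some $k$ by (F1). The suffix $1^h$ of $x$ then starts a block $y_k$ in any occurrence of $x0$, and a block $y_j$ with $j>k$ in any occurrence of $x1$. By (F5), $x$ is right special if and only if it is a suffix of $0^{d_k}w_k1^{a_k}$. The condition defining this case means $|x|>a_k$.

\smallskip
\emph{Case 4: $x$ ends in $11(01)^h0$ with $h\ge0$.} By (F1), the displayed $11$ is the end of the prefix $1^{a_j}$ of a block $y_j$. The letter following $x$ is $0$ if $h=b_j$ and $1$ if $h<b_j$. So for $x$ to be right special we need $h=b_k$ for some $k$, with $j=k$ for $x0$ and $j>k$ for $x1$. The word $1^{a_k}(01)^{b_k}0$ is preceded by $0$ in the first situation and by $1$ in the second. We obtain its suffixes of length at least $2b_k+3$.

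\smallskip
\emph{Case 5: $x$ ends in $100$ and is not a suffix of ${}^\omega(100)$.} By (F2), an occurrence of $x0$ ends in the first three letters of a maximal run $0^{d_k}$. As $01(001)^{c_k}00$ is a suffix of ${}^\omega(100)$, the word $x$ is longer and ends in $101(001)^{c_k}00$. By (F4), an occurrence of $x1$ ends in the prefix $1^{a_j}(01)^{b_j}(001)^{c_k+1}$ of a block $y_j$, necessarily with $j>k$. The word $1(01)^{b_k}(001)^{c_k}00$ is preceded by $1$ in $y_k$ and by $0$ in $y_j$. We obtain its suffixes of length at least $3c_k+5$.

\smallskip
\emph{Case 6: $x$ ends in $10^h$ with $h\ge3$.} If $x1$ is a factor, then $h=d_k$ for some $k$ by (F2). The suffix $0^h$ of $x$ is the last run of a block $y_k$ in any occurrence of $x1$, and it starts the last run of a block $y_j$ with $j>k$ in any occurrence of $x0$. The word $01(001)^{c_k}0^{d_k}$ is preceded by $1$ in $y_k$ and by $0$ in $y_j$. We obtain its suffixes of length at least $d_k+1$.
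\end{proof}

Let us call a palindrome \emph{regular} if it is a factor of one of the words $0^\omega$, $1^\omega$, $(01)^\omega$, $(001)^\omega$.

\begin{lemma}\label{palindromes}
The palindromic factors of $\uu$ are the regular palindromes and the words
$$00z,\qquad 01^{a_k}0,\qquad 10^{d_k}1,\qquad 010^{d_k}10\qquad(k\ge0).$$
\end{lemma}

\begin{proof}
All these words are palindromes occurring in $\uu$. Consider a palindromic factor which is not regular, and let $eqe$, with $e\in\{0,1\}$, be its shortest non-regular central factor. Then $q$ is regular. Moreover $|q|\ge2$, since all palindromes of length at most $3$ are regular. There are five possibilities.
\begin{enumerate}
\item If $q=1^h$, then $e=0$, and $eqe=01^{a_k}0$ for some $k$ by (F1).
\item If $q=0^h$, then $e=1$, and $h\ge3$ because $1001$ is regular. By (F2), $eqe=10^{d_k}1$ for some $k$.
\item If $q=0(10)^h$, then $e=0$, and $h\ge2$ because $00100$ is regular. By (F3), $eqe=00z$.
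\item If $q=1(01)^h$, then $e=1$ and $eqe$ contains $1011$, contrary to~\eqref{forbidden}.
\item Otherwise, $q$ is a factor of $(001)^\omega$ of length at least $4$, and so it begins with $1001$, $01001$ or $00100$. Since $eqe$ is not regular, the letter $e$ breaks the period $3$. Thus $eq$ begins with $11001$, $101001$ or $000100$. The palindrome $eqe$ then contains $1100$, $100101$ or $000100$, contrary to~\eqref{forbidden}.
\end{enumerate}
By (F1) and (F3), the factors $01^{a_k}0$ and $00z$ are always preceded by $0$ and followed by $1$, so they are not central factors of longer palindromic factors. By (F2), the factor $10^{d_k}1$ extends only to $010^{d_k}10$, which is again always preceded by $0$ and followed by $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
The word $\uu$ is recurrent and contains $0011$ but not $1100$. By Lemma~\ref{infinite}, $D(\uu)=+\infty$.

To compute $T_\uu$, write $\chi I$ for the indicator function of an interval $I$. The words $0^n$ and the first three rows of Lemma~\ref{special} contribute $\min\{n+1,4\}$ to $\C_\uu(n+1)-\C_\uu(n)$. There are $1,2,2,4$ regular palindromes of lengths $0,1,2,3$, three of each even length at least $4$, and five of each odd length at least $5$. Their contribution to $\P_\uu(n)+\P_\uu(n+1)$ is thus $3,4,6,7$ for $n=0,1,2,3$, and $8$ for $n\ge4$. Together with the constant $2$, these factors contribute to $T_\uu$ the sequence $0,0,-1,-1,-2,-2,\dots$, that is,
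\begin{equation}\label{negative}
-\chi(1,\infty)-\chi(3,\infty).
\end{equation}

A palindrome of length $m$ contributes $-\chi(m-2,m]$ to $T_\uu$. By Lemma~\ref{palindromes}, the non-regular palindromes therefore contribute
$$-\chi(11,13]-\sum_{k\ge0}\bigl(\chi(a_k,a_k+2]+\chi(d_k,d_k+4]\bigr).$$
Adding the last six rows of Lemma~\ref{special} to this expression, we obtain $X+Y$, where
\begin{align*}
X&=\chi(1,11]+\sum_{k\ge0}\bigl(\chi(a_k+2,\,a_k+d_k+m_k]+\chi(3c_k+4,\,2b_k+3c_k+3]\bigr),\\
Y&=\chi(3,4]+\sum_{k\ge0}\bigl(\chi(2b_k+2,\,a_k+2b_k+1]+\chi(d_k+4,\,3c_k+d_k+2]\bigr).
\end{align*}
The initial values and the relations~\eqref{rec} say precisely that
\begin{align*}
11&=a_0+2, & a_k+d_k+m_k&=3c_k+4, & 2b_k+3c_k+3&=a_{k+1}+2,\\
4&=2b_0+2, & a_k+2b_k+1&=d_k+4, & 3c_k+d_k+2&=2b_{k+1}+2.
\end{align*}
So in each of $X$ and $Y$, every interval starts where the previous one ends. The endpoints tend to infinity, hence $X=\chi(1,\infty)$ and $Y=\chi(3,\infty)$. This cancels~\eqref{negative}, and $T_\uu(n)=0$ for all $n\ge0$.
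\end{proof}

\end{document}
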